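\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{On moduli spaces for tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Css}{\calC_\theta^{\mathrm{ss}}}
\newcommand{\Mss}{\calM (\calC)_\theta^{\mathrm{ss}}}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\Du}{D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Hom}{Hom}
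\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\begin{document}

\begin{abstract}
We give a short proof of Bobi\'nski's theorem that the moduli spaces of modules over a tame quasi-tilted algebra are products of projective spaces. The proof applies to every tame algebra, in every characteristic. We attach to a semistable module one characteristic polynomial for each one-parameter family of stable modules, and show that these polynomials give coordinates on the moduli space.
\end{abstract}

\maketitle

In what follows $\Bbbk$ denotes an algebraically closed field of arbitrary characteristic.

A finite dimensional algebra is tame if, in each dimension, finitely many one-parameter families cover all but finitely many of its indecomposable modules. By Drozd's theorem~\cite{Drozd} the remaining algebras are wild. It is natural to ask how this distinction is reflected in the moduli spaces of semistable modules constructed by King~\cite{King}. Carroll and Chindris~\cite{CC1} recorded the following answer, proposed by Weyman.

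\begin{conjecture}
An algebra $\Lambda$ is tame if and only if all the non-empty moduli spaces $\Mss$, where $\calC$ is an irreducible component of a variety of $\Lambda$-modules and $\theta$ is a weight, are products of projective spaces.
\end{conjecture}

The ``if'' part fails in general~\cite{CC2}. It holds for the quasi-tilted algebras by an argument of Chindris~\cite{Chindris} (see the introduction of~\cite{Bob}), and we do not return to it. The ``only if'' part for the quasi-tilted algebras in characteristic $0$ is the main theorem of Bobi\'nski's paper~\cite{Bob}. His proof uses the structure of the module categories and module varieties of these algebras, spanning sets of semi-invariants, and generic decompositions of both components and weights. It ends with a case settled by Domokos and Lenzing~\cite{DL}.

Later Chindris and Kinser~\cite{CK} constructed, for any algebra, a finite birational morphism from a product of symmetric powers of smaller moduli spaces onto a given irreducible component of a moduli space. To see that it is an isomorphism one needs normality, which has been proved class by class. In this way the components of the moduli spaces were described for the special biserial algebras~\cite{CCKW} and the clannish algebras~\cite{Gilbert}. The acyclic gentle algebras had been treated in~\cite{CC2}.

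Our aim is a direct proof of Bobi\'nski's theorem which needs none of these results. Since the proof never uses that the algebra is quasi-tilted, it gives the whole ``only if'' part of the conjecture. To our knowledge this is new.

\begin{maintheorem}
Let $\Lambda$ be a tame algebra, $\bd$ a dimension vector, $\calC$ an irreducible component of $\mod_\Lambda (\bd)$, and $\theta$ a weight with $\Css \neq \varnothing$. Then $\Mss$ is isomorphic to a product of projective spaces.
\end{maintheorem}

The model for the proof is the Kronecker quiver, where a pair $(X, Y)$ of square matrices is sent to the polynomial $\det (X - t Y)$. We define such a polynomial for every one-parameter family of stable modules. The polynomials give a finite morphism from $\Mss$ to a product of projective spaces, and companion matrices give a rational section of it. Thus our morphism goes in the direction opposite to that of~\cite{CK}, and the normality of its target is obvious. Besides textbook material we use two results: King's construction, and Crawley-Boevey's parametrization of the modules over a tame algebra~\cite{CB}.

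Several ingredients have a history. The determinants are the semi-invariants of Schofield~\cite{Schofield}, in the form given to them in~\cite{DW, Domokos}. Such determinants serve as coordinates on moduli spaces in~\cite{AK, DL}. Bobi\'nski~\cite{Bob} already combines them with the fact that almost all indecomposable modules over a tame algebra are fixed by the Auslander--Reiten translation.

Sections~\ref{section quivers} and~\ref{section moduli} fix the notation for modules and for moduli spaces. In Section~\ref{section tame} we choose the families of stable modules, and in Section~\ref{section semiinvariants} we define the polynomials and compute their roots. The Main Theorem is proved in Section~\ref{section final}.

\section{Quivers and modules} \label{section quivers}

We refer to~\cite{ARS} for the background. An algebra means $\Lambda = \Bbbk Q / I$, where $Q$ is a finite quiver, possibly with oriented cycles, and $I$ is an admissible ideal. Every finite dimensional algebra is Morita equivalent to one of this form. The $\Lambda$-modules are finite dimensional left modules, viewed as representations of $Q$. If $\mathbf{1}_x$ is the idempotent at a vertex $x \in Q_0$, then $\Hom_\Lambda (\Lambda \mathbf{1}_x, M) = \mathbf{1}_x M = M (x)$. We write $\Du := \Hom_\Bbbk (-, \Bbbk)$ and $[M, N] := \dim_\Bbbk \Hom_\Lambda (M, N)$. For an indecomposable module $X$, let $\mu (X, M)$ be the multiplicity of $X$ as a direct summand of $M$.

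We need two standard formulas of Auslander--Reiten theory. First, if $P_1 \to P_0 \to X \to 0$ is a minimal projective presentation and $\tau$ is the Auslander--Reiten translation, then
\begin{equation} \label{eq presentation}
[P_0, M] - [P_1, M] = [X, M] - [M, \tau X]
\end{equation}
for each module $M$. Indeed, we have an exact sequence $0 \to \tau X \to \nu P_1 \to \nu P_0$, where $\nu$ is the Nakayama functor, and $\Hom_\Lambda (M, \nu P_i) \simeq \Du \Hom_\Lambda (P_i, M)$. Hence the map $\Hom_\Lambda (P_0, M) \to \Hom_\Lambda (P_1, M)$ has kernel $\Hom_\Lambda (X, M)$ and cokernel $\Du \Hom_\Lambda (M, \tau X)$.

Second, if $0 \to X \to E \to Z \to 0$ is an almost split sequence, then
\begin{equation} \label{eq multiplicity}
\mu (X, M) = [X, M] - [E, M] + [Z, M].
\end{equation}
Indeed, the map $\Hom_\Lambda (E, M) \to \Hom_\Lambda (X, M)$ has kernel $\Hom_\Lambda (Z, M)$. Its image consists of the maps which are not split monomorphisms, so it has codimension $\mu (X, M)$.

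\section{Module varieties and moduli spaces} \label{section moduli}

For $\bd \in \bbN^{Q_0}$, let $\mod_\Lambda (\bd)$ be the affine variety of the $\Lambda$-modules $M$ with $M (x) = \Bbbk^{\bd (x)}$ for all $x$. The connected group $\GL (\bd) := \prod_x \GL (\bd (x))$ acts on it by base change. The orbits are the isomorphism classes, and each irreducible component is invariant.

A weight is a linear form $\theta : \bbZ^{Q_0} \to \bbZ$. A module $M$ is \emph{semistable} if $\theta (\bdim M) = 0$ and $\theta (\bdim N) \leq 0$ for all submodules $N$. It is \emph{stable} if moreover $M \neq 0$ and the inequality is strict for $0 \neq N \neq M$. Both conditions are open in $\mod_\Lambda (\bd)$. The semistable modules form an exact abelian subcategory, closed under extensions and direct summands, whose simple objects are the stable modules. Thus a semistable module $M$ has finitely many \emph{stable factors}, namely its composition factors in this category. If a stable module $X$ is not among them, then $[X, M] = 0 = [M, X]$.

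Let $\calC$ be an irreducible component of $\mod_\Lambda (\bd)$ whose set $\Css$ of semistable points is non-empty. Its moduli space is
\[
\Mss := \Proj \Bigl( \bigoplus_{p \in \bbN} \SI [\calC]_{p \theta} \Bigr),
\]
where $\SI [\calC]_{p \theta}$ is the space of semi-invariants of weight $p \theta$ on $\calC$. By~\cite{King}, this is an irreducible projective variety, and there is a $\GL (\bd)$-invariant morphism $\pi : \Css \to \Mss$ with the following properties:
\begin{itemize}
\item every $\GL (\bd)$-invariant morphism from $\Css$ to a variety factors through $\pi$;
\item every fibre of $\pi$ contains a direct sum of stable modules.
\end{itemize}

\section{Tame algebras} \label{section tame}

Let $U$ be a cofinite subset of $\Bbbk$ and $R := \Bbbk [U]$ its coordinate ring, which is a localization of $\Bbbk [t]$. Let $B$ be a $\Lambda$-$R$-bimodule which is free of finite rank over $R$. For $\lambda \in U$ and $n \in \bbN$ put
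\[
B (\lambda, n) := B \otimes_R R / (t - \lambda)^n \qquad \text{and} \qquad B (\lambda) := B (\lambda, 1).
\]
The module $B (\lambda, n)$ is an iterated extension of $n$ copies of $B (\lambda)$. More generally, a square matrix $T$ of size $m$ with eigenvalues in $U$ makes $\Bbbk^m$ an $R$-module, and we put $B (T) := B \otimes_R \Bbbk^m$. This module is the direct sum of the modules $B (\lambda, n)$ corresponding to the Jordan blocks of $T$. In $R$-bases of the modules $\mathbf{1}_x B$ the arrows act by matrices over $R$, and $B (T)$ is obtained by substituting $T$ for $t$ in them. Hence $T \mapsto B (T)$ is a morphism to a module variety.

We call $(U, B)$ a \emph{family} if its \emph{members} $B (\lambda)$, $\lambda \in U$, are pairwise non-isomorphic and, for all $\lambda \in U$ and $n \geq 1$, there is an almost split sequence
\begin{equation} \label{eq tube}
0 \to B (\lambda, n) \to B (\lambda, n - 1) \oplus B (\lambda, n + 1) \to B (\lambda, n) \to 0.
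\end{equation}
In particular, the modules $B (\lambda, n)$, $n \geq 1$, are indecomposable and $\tau B (\lambda) \simeq B (\lambda)$. To \emph{shrink} a family means to remove finitely many points from $U$ and to localize $B$ accordingly. The result is again a family.

Tameness enters only through the following theorem of Crawley-Boevey~\cite[Introduction and Section~5]{CB}.

\begin{theorem} \label{theorem CB}
If $\Lambda$ is tame and $d \in \bbN$, then there are finitely many families $(U_i, B_i)$ such that all but finitely many indecomposable $\Lambda$-modules of dimension at most $d$ are, up to isomorphism, of the form $B_i (\lambda, n)$.
\end{theorem}

In~\cite{CB} the bimodules $B_i$ are attached to the finitely many generic modules of endolength at most $d$, and the functors $B_i \otimes -$ are shown to preserve isomorphism classes and almost split sequences (see also~\cite[Theorem~1.1]{BPS}). The sequences~\eqref{eq tube} are the images of the almost split sequences of finite dimensional $R$-modules.

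We adapt the families to a weight. A similar shrinking is used for Schur modules in~\cite{CC2}.

\begin{lemma} \label{lemma stable}
Let $\Lambda$ be tame, $\theta$ a weight and $d \in \bbN$. There are families $(U_1, B_1), \ldots, (U_r, B_r)$, $r \geq 0$, such that:
\begin{enumerate}
\item the modules $B_i (\lambda)$, for all $i$ and $\lambda \in U_i$, are stable and pairwise non-isomorphic;
\item up to isomorphism, only finitely many stable modules of dimension at most $d$ are not among them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the families from Theorem~\ref{theorem CB}. Stable modules are indecomposable. For $n \geq 2$ the module $B_i (\lambda, n)$ is not stable, since it has the proper submodule $B_i (\lambda)$ with proportional dimension vector. So (2) holds, and it is preserved by shrinking.

Stability is open, hence in each family either no member or all but finitely many members are stable. We discard the family in the first case and shrink it in the second.

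Finally, let $i \neq j$. By Chevalley's theorem the set of $\lambda \in U_j$ such that $B_j (\lambda)$ is isomorphic to a member of the $i$-th family is constructible, hence finite or cofinite. If it is finite, we remove it from $U_j$. Otherwise we discard the $j$-th family. Either step preserves (2), and after treating all pairs we obtain (1).
\end{proof}

Next we present all members of a family at once.

\begin{lemma} \label{lemma presentation}
Let $(U, B)$ be a family. After shrinking it, there are projective $\Lambda$-modules $P_0$, $P_1$ and $\phi \in \Hom_\Lambda (P_1, P_0) [t]$ which give an exact sequence of bimodules
\[
P_1 \otimes_\Bbbk R \xrightarrow{\phi} P_0 \otimes_\Bbbk R \to B \to 0
\]
whose specialization at each $\lambda \in U$ is a minimal projective presentation of $B (\lambda)$.
\end{lemma}

\begin{proof}
Let $J$ be the radical of $\Lambda$. Shrink the family so that $B / J B$ is free over $R$. Lifting $R$-bases of the modules $\mathbf{1}_x (B / J B)$ to $\mathbf{1}_x B$, we get a map $P_0 \otimes_\Bbbk R \to B$, with $P_0$ projective, which is an isomorphism modulo $J$. It is surjective, as $J$ is nilpotent, and it specializes to a projective cover of each $B (\lambda)$. Since $B$ is free over $R$, the kernel $K$ of this map is free over $R$ and specializes to the kernels of these covers. The same construction applied to $K$ yields $P_1$ and $\phi \in \Hom_\Lambda (P_1, P_0) \otimes_\Bbbk R$. Multiplying $\phi$ by a unit of $R$, we clear the denominators.
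\end{proof}

\section{Semi-invariants} \label{section semiinvariants}

Fix a weight $\theta$, a family $(U, B)$ with stable members, and $\phi = \sum_j \phi_j t^j$ as in Lemma~\ref{lemma presentation}. Write $P_0$ and $P_1$ as direct sums of modules $\Lambda \mathbf{1}_x$. For $M \in \mod_\Lambda (\bd)$ this gives bases of $\Hom_\Lambda (P_0, M)$ and $\Hom_\Lambda (P_1, M)$, in which
\[
M (\phi) := \sum_j \Hom_\Lambda (\phi_j, M) \, t^j
\]
is a matrix over $\Bbbk [t]$. If this matrix is square, we put
\[
c_M := \det M (\phi) \in \Bbbk [t].
\]
The degree of $c_M$ is bounded on $\mod_\Lambda (\bd)$, and its coefficients are regular functions of $M$. Replacing $M$ by an isomorphic module multiplies $M (\phi)$ on both sides by invertible matrices over $\Bbbk$, hence multiplies $c_M$ by a non-zero scalar. So the coefficients are semi-invariants of a common weight, which we do not need to know.

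The next proposition is the key step of the proof.

\begin{proposition} \label{proposition roots}
If $M \in \mod_\Lambda (\bd)$ is semistable, then $M (\phi)$ is square, $c_M \neq 0$, and the order of vanishing of $c_M$ at any $\lambda \in U$ is
\begin{equation} \label{eq order}
\ord_\lambda c_M = \sum_{n \geq 1} n \cdot \mu (B (\lambda, n), M).
\end{equation}
\end{proposition}

\begin{proof}
The family has infinitely many members, so some member $B (\lambda_0)$ is not a stable factor of $M$. Then $[B (\lambda_0), M] = 0 = [M, B (\lambda_0)]$. Since $\tau B (\lambda_0) \simeq B (\lambda_0)$, formula~\eqref{eq presentation} shows that $M (\phi)$ is square, say of size $q$. Its value at $\lambda_0$ has kernel $\Hom_\Lambda (B (\lambda_0), M) = 0$, hence $c_M (\lambda_0) \neq 0$.

Now fix $\lambda \in U$. Let $e_1, \ldots, e_q$ be the orders at $\lambda$ of the diagonal entries of the Smith normal form of $M (\phi)$, so that $\ord_\lambda c_M = \sum_j e_j$. For $n \in \bbN$ and $N := R / (t - \lambda)^n$ we have an exact sequence
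\[
P_1 \otimes_\Bbbk N \to P_0 \otimes_\Bbbk N \to B (\lambda, n) \to 0.
\]
Apply $\Hom_\Lambda (-, M)$ to it. We have $\Hom_\Lambda (P_i \otimes_\Bbbk N, M) = \Hom_\Lambda (P_i, M) \otimes_\Bbbk \Du N$, and $\Du N \simeq N$ as $\Bbbk [t]$-modules. Thus $\Hom_\Lambda (B (\lambda, n), M)$ is the kernel of the matrix $M (\phi)$ acting on $N^q$, and its dimension is
\[
h_n = \sum_{j} \min (n, e_j).
\]
By~\eqref{eq multiplicity} and~\eqref{eq tube}, for $n \geq 1$ we obtain
\[
\mu (B (\lambda, n), M) = 2 h_n - h_{n - 1} - h_{n + 1} = \# \{ j : e_j = n \}.
\]
Multiplying by $n$ and summing gives~\eqref{eq order}.
\end{proof}

\section{Moduli spaces for tame algebras} \label{section final}

Let $\Lambda$, $\bd$, $\calC$ and $\theta$ be as in the Main Theorem. Choose families $(U_1, B_1), \ldots, (U_r, B_r)$ as in Lemma~\ref{lemma stable} for $d := \sum_x \bd (x)$, and shrink them as in Lemma~\ref{lemma presentation}. The modules $B_i (\lambda, n)$, $n \geq 1$, are semistable and indecomposable. They are pairwise non-isomorphic, because the stable factors of $B_i (\lambda, n)$ are $n$ copies of $B_i (\lambda)$.

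For $M \in \Css$, let $c_{i, M} \neq 0$ be the polynomial given by the $i$-th family. We first remove the common roots lying in the finite set $\Bbbk \setminus U_i$. Let $g_i$ be the monic polynomial of largest degree which has no roots in $U_i$ and divides $c_{i, M}$ for all $M \in \Css$. Put
\[
f_{i, M} := c_{i, M} / g_i \qquad \text{and} \qquad m_i := \max \{ \deg f_{i, M} : M \in \Css \}.
\]
The coefficients of $f_{i, M}$ are again regular functions of $M$, and~\eqref{eq order} remains true with $f_{i, M}$ in place of $c_{i, M}$. View $\bbP^{m_i}$ as the space of non-zero polynomials of degree at most $m_i$ up to scalars. Then $M \mapsto ([f_{i, M}])_i$ is a $\GL (\bd)$-invariant morphism on $\Css$, hence it induces a morphism
\[
\Phi : \Mss \to Y := \bbP^{m_1} \times \cdots \times \bbP^{m_r}.
\]
We show that $\Phi$ is an isomorphism. (If $r = 0$, then $Y$ is a point.)

\begin{lemma} \label{lemma finite}
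The morphism $\Phi$ is finite.
\end{lemma}

\begin{proof}
Since $\Mss$ is projective, it suffices to show that the fibres are finite. Each point of the fibre over $([f_i])_i$ has the form $\pi (M)$, where $M \in \Css$ is a direct sum of stable modules. If $B_i (\lambda)$ is one of the summands, then $f_i (\lambda) = 0$ by~\eqref{eq order}. Any other summand is one of the finitely many exceptions in Lemma~\ref{lemma stable}(2). So the summands come from a finite list, and there are finitely many possibilities for $M$ up to isomorphism.
\end{proof}

Let $W \subseteq Y$ be the non-empty open set of the points $([f_i])_i$ such that each $f_i$ has degree exactly $m_i$ and has all its roots in $U_i$.

\begin{lemma} \label{lemma section}
There is a morphism $\sigma : W \to \Mss$ with $\Phi \circ \sigma = \mathrm{id}_W$.
\end{lemma}

\begin{proof}
By the choice of $m_i$ and $g_i$, each of the finitely many conditions
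\[
\deg f_{i, M} = m_i, \qquad f_{i, M} (\lambda) \neq 0 \quad (\lambda \in \Bbbk \setminus U_i)
\]
defines a non-empty open subset of the irreducible variety $\Css$. So does the condition that $M$ lie on no irreducible component of $\mod_\Lambda (\bd)$ other than $\calC$. Fix $M$ satisfying all these conditions. Collecting its indecomposable summands of the form $B_i (\lambda, n)$, we write
\[
M \simeq M' \oplus B_1 (S_1) \oplus \cdots \oplus B_r (S_r),
\]
where $S_i$ is a Jordan matrix with eigenvalues in $U_i$ and $M'$ has no summand of this form. By~\eqref{eq order}, the size of $S_i$ is $\sum_{\lambda \in U_i} \ord_\lambda f_{i, M} = m_i$.

Let $\calT$ be the set of the tuples $T = (T_1, \ldots, T_r)$, where $T_i$ is a square matrix of size $m_i$ with eigenvalues in $U_i$. It is open in an affine space, hence irreducible. The formula
\[
M_T := M' \oplus B_1 (T_1) \oplus \cdots \oplus B_r (T_r)
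\]
defines a morphism $\calT \to \mod_\Lambda (\bd)$. Its image lies in some irreducible component. This component contains a module isomorphic to $M$, so it is $\calC$. Moreover, $M_T$ is a direct sum of semistable modules. Thus $M_T \in \Css$ for all $T \in \calT$.

By~\eqref{eq order}, the characteristic polynomial of $T_i$, which has degree $m_i$, divides $f_{i, M_T}$. As $f_{i, M_T}$ is non-zero of degree at most $m_i$, the two polynomials are proportional. For $w = ([f_i])_i \in W$, with all $f_i$ monic, let $T (w) \in \calT$ be the tuple of the companion matrices of the $f_i$. Then $\sigma (w) := \pi (M_{T (w)})$ is the required morphism.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lemma finite}, the irreducible variety $\Phi^{-1} (W)$ has dimension at most $\dim W$. The morphism $\sigma : W \to \Phi^{-1} (W)$ from Lemma~\ref{lemma section} is a section of a separated morphism, hence a closed immersion. Comparing dimensions, we see that it is an isomorphism. Thus $\Phi$ is finite and birational. Since $Y$ is normal, $\Phi$ is an isomorphism.
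\end{proof}

We close with two consequences. Since $\Phi$ is an isomorphism, for a general $M \in \calC$ the polynomial $f_{i, M}$ has $m_i$ distinct roots, all in $U_i$. By~\eqref{eq order}, $m_i$ is therefore the number of indecomposable summands of $M$ which are members of the $i$-th family. In particular, if $\calC$ contains a stable module, then $\Mss$ is a point or $\bbP^1$. This answers the question on the smoothness of these curves raised in the introduction of~\cite{CK}.

Finally, in characteristic $0$ the spaces $\Mss$ are closed subvarieties of the moduli space of all semistable modules of dimension vector $\bd$, and they cover it. Hence, for a tame algebra, every irreducible component of that space is a product of projective spaces.

\end{document}
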